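\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bE}{\overline{E}}
\newcommand{\hten}{{\rm H10}({\mathbb Q})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Coloring obstructions and Hilbert's tenth problem]
{Equivariant obstructions to graph colorings and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that computing the $\zz$-index of $\thom(K_2,G)$, or of $\thom(C_{2r+1},G)$, from the graph $G$ is Turing equivalent to Hilbert's tenth problem over the rationals. In contrast, we show that the index of the suspended box complex is computable.
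\end{abstract}

\maketitle

\section{Preliminaries}

Topological lower bounds for chromatic numbers are extracted from the following spaces, which go back to Lov\'asz. All graphs are finite and have no loops.

\begin{df} \label{df:hom}
For graphs $T$ and $G$, a point of $\thom(T,G)$ is a family $\mu=(\mu_t)_{t\in V(T)}$ of probability vectors on $V(G)$ such that, for each edge $tt'$ of $T$, every vertex in the support of $\mu_t$ is adjacent to every vertex in the support of $\mu_{t'}$.
\end{df}

\nin The points with prescribed supports form an open cell. If an involution $\gamma$ of $T$ flips an edge, then $\mu\mapsto\mu\circ\gamma$ is a free involution of $\thom(T,G)$. After barycentric subdivision we obtain a {\it $\zz$-complex}, that is, a finite simplicial complex $X$ with a simplicial involution $\nu$ without fixed points. The {\it index} $\ind X$ is the least $n$ for which there is an equivariant map from $X$ to the antipodal sphere $S^n$. The {\it height} $h(X)$ is the largest $n$ for which the $n$th power of the Stiefel-Whitney class $w_1\in H^1(X/\zz;\zz)$ is nonzero. Both are monotone under equivariant maps, both are $-1$ for the empty complex, and $h(X)\leq\ind X$.

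The method of \cite{Lo} gives $\chi(G)\geq\ind\thom(K_2,G)+2$; see \cite{Mat,MZ}. For odd cycles one has $\chi(G)\geq h(\thom(C_{2r+1},G))+3$, by \cite{BK,Sch,Ko}. The proof in \cite{Ko} exhibits a single cochain, and in general the height is found by linear algebra over $\zz$. The index is the finer invariant. To our knowledge it has remained open whether any algorithm computes it; see \cite{CKV,Vo}, and the discussion of decidability in \cite{DM}.

We show that this is a question of number theory. Hilbert's tenth problem over the rationals, $\hten$, is the problem of deciding whether a given polynomial with integer coefficients has a rational zero. Recall that a graph is a {\it core} if all its endomorphisms are automorphisms. Complete graphs and odd cycles are cores.

\begin{thm} \label{thm:main}
Let $T$ be a connected core with an involution flipping an edge, and let $n\geq2$ be even. The following problems are Turing equivalent:
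\begin{enumerate}
\item given a graph $G$, decide whether $\ind\thom(T,G)\leq n$;
\item given a graph $G$, compute $\ind\thom(T,G)$;
\item given a $\zz$-complex $X$, compute $\ind X$;
\item $\hten$.
\end{enumerate}
Moreover, from a polynomial $f$ one can construct a graph $G$ such that $\thom(T,G)$ has height $n$, and has index $n$ if $f$ has a rational zero and $n+1$ otherwise.
\end{thm}

The reductions are unconditional, but they do not decide $\hten$. They show that the index is uncomputable exactly when $\hten$ is undecidable. For $T=K_2$ and $n=2$, already the topological obstruction to $4$-colorability has this full complexity.

The box complex $B_0(G)$ of \cite{MZ} is equivariantly homotopy equivalent to the suspension of $\thom(K_2,G)$, where the involution exchanges the poles \cite{Cs}. It gives the bound $\chi(G)\geq\ind B_0(G)+1$, which is within one of the bound above. Here the situation is different.

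\begin{thm} \label{thm:susp}
There is an algorithm computing the index of the suspension of any given $\zz$-complex. In particular, $\ind B_0(G)$ is computable from $G$.
\end{thm}

The inequality $\ind X\leq n$ was known to be decidable for $\dim X\leq2n-1$ \cite{CKV}, and for odd $n$ \cite{Vo}; our proof recovers the latter result. The problem of {\it extending} a given map into an even-dimensional sphere is undecidable \cite{CKMVW}, and \cite{Man} treats general targets. Lemma~\ref{lm:poly} adapts the Whitehead product construction of \cite{CKMVW}. Since no part of our map is prescribed, that construction leads to rational points rather than integral ones. The graphs in Lemma~\ref{lm:graph} are a version of the twisted products of \cite{DS}; for $T=K_2$ see also \cite{Cs}. The converse reduction rests on Lemma~\ref{lm:test}, which says that the existence of an equivariant map to a sphere is governed by quadratic equations and congruences alone. Its proof uses ideas from profinite homotopy theory \cite{AM,Su}.

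We now fix notation for an integer $n\geq2$ of either parity, and put $\varepsilon:=(-1)^{n+1}$. We regard a $\zz$-complex as a simplicial set by ordering the vertices of its simplices invariantly. All cochains are normalized, and we use the standard facts on Kan complexes and minimal fibrations from \cite{May}.

Let $X$ be a simplicial set with a free involution $\nu$, and let $\Lambda$ be $\Z$ or $\Z/M$. We write $C^*_\pm(X;\Lambda)$ for the cochains $c$ with $\nu^*c=\pm c$. They compute the cohomology of $X/\zz$ with constant or twisted coefficients. Set $A(X):=H^n(C^*_\varepsilon(X;\Z))$. We call $a\in A(X)$ {\it isotropic} if $a^2\in H^{2n}(X/\zz;\Z)$ is a torsion class. For odd $n$ every class is isotropic.

Let $S$ be the $n$-sphere triangulated as the boundary of a cross-polytope. Choose a facet $\sigma$ and set $\alpha:=\sigma^*+\varepsilon(\nu\sigma)^*\in C^n_\varepsilon(S;\Z)$, where the star denotes the dual cochain. The antipodal map has degree $\varepsilon$, so $\alpha$ represents twice a generator of $H^n(S;\Z)$. Also $\alpha\cup\alpha=0$.

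For even $n$, let $E(\Lambda)$ be the simplicial set whose $j$-simplices are the pairs
$$(\xi,\eta)\in C^n(\Delta^j;\Lambda)\times C^{2n-1}(\Delta^j;\Lambda),\qquad\delta\xi=0,\quad\delta\eta=\xi\cup\xi,$$
with the involution $(\xi,\eta)\mapsto(-\xi,\eta)$. It is a Kan fibration over $K(\Lambda,n)$ with fiber $K(\Lambda,2n-1)$. An equivariant simplicial map $X\ra E(\Lambda)$ is the same as a pair in $C^n_\varepsilon(X;\Lambda)\times C^{2n-1}_+(X;\Lambda)$ satisfying these two equations. For odd $n$, let $E(\Lambda):=K(\Lambda,n)$ with the trivial involution, and omit $\eta$ everywhere. Finally, set $\bE(\Lambda):=(E(\Lambda)\times E\zz)/\zz$, where $E\zz$ is the standard contractible free simplicial set. The fundamental group of $\bE(\Lambda)$ is $\zz$.

\section{Proof of the equivalence with Hilbert's tenth problem}

The first two lemmas turn a polynomial into a graph.

\begin{lm} \label{lm:graph}
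Let $T$ be as in Theorem~\ref{thm:main}. From a nonempty $\zz$-complex $X$ one can construct a graph $G$ with equivariant maps $X\ra\thom(T,G)$ and $\thom(T,G)\ra X$.
\end{lm}
\pr Put $N:=\dim X$, $D:=|V(T)|$, and $L:=8D(N+1)$. Realize $X$ in $\R^{V(X)}$ with its vertices at the unit vectors, and use the maximum norm. No simplex contains both $v$ and $\nu v$, so $x$ and $\nu x$ have disjoint supports, and
\begin{equation} \label{eq:far}
\|x-\nu x\|\geq1/(N+1)\qquad\text{for all }x\in X.
\end{equation}
Let $P$ be the set of $p\in X$ for which $Lp$ is integral. Define a graph $\widetilde G$ on $V(T)\times P$ by joining $(t,p)$ and $(t',p')$ when $tt'\in E(T)$ and $\|p-p'\|\leq1/L$. Let $G$ be its quotient by the involution $(t,p)\mapsto(\gamma t,\nu p)$, and write $[t,p]$ for an orbit. By \eqref{eq:far}, no walk of length at most $2D+1$ joins the two members of an orbit. In particular, $G$ has no loops and $\widetilde G\ra G$ is a double covering.

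For $x\in X$ and $p\in P$, set $c_p(x):=\max(0,1-L\|x-p\|)$. Rounding the coordinates of $Lx$ suitably up or down shows that some $c_p(x)$ is positive. If $c_p(x)$ and $c_{p'}(x)$ are both positive, then $\|p-p'\|<2/L$, and hence $\|p-p'\|\leq1/L$. Thus the vectors $\sum_pc_p(x)[t,p]$, for $t\in V(T)$, define after normalization a point of $\thom(T,G)$. This map is continuous, and it is equivariant because $[t,\nu p]=[\gamma t,p]$.

Conversely, let $\mu\in\thom(T,G)$. Let $H$ be the graph on the pairs $(t,u)$ with $\mu_t(u)>0$, in which $(t,u)$ and $(t',u')$ are adjacent when $tt'\in E(T)$. It is connected of diameter at most $D$, so its fundamental group is generated by closed walks of length at most $2D+1$. Hence the homomorphism $H\ra G$, $(t,u)\mapsto u$, has exactly two lifts to $\widetilde G$. Write one of them as $(t,u)\mapsto(s(t,u),p(t,u))$.

Choosing one $u$ for each $t$ turns $s$ into an endomorphism of $T$, hence into an automorphism. Two permutations cannot differ at exactly one point, so $s(t,u)=g(t)$ for some $g\in\Aut(T)$. The other lift has the automorphism $\gamma g$.

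The pairs $\{g,\gamma g\}$ and the pairs $\{g,g\gamma\}$ form two perfect matchings of $\Aut(T)$, and their union is bipartite. Fix a set $\Sigma\subseteq\Aut(T)$ containing exactly one member of each of these pairs. Use the lift whose automorphism lies in $\Sigma$, and set
$$z(\mu):=\frac1D\sum_{t,u}\mu_t(u)\,p(t,u).$$
The chosen lift restricts to the chosen lift on each face of a cell, so $z$ is continuous. Precomposing the chosen lift with $\gamma$ gives a lift for $\mu\circ\gamma$ with automorphism $g\gamma\notin\Sigma$. Therefore $z(\mu\circ\gamma)=\nu z(\mu)$.

If $p_0$ is any of the points $p(t,u)$, then $\|z(\mu)-p_0\|\leq D/L=1/(8N+8)$. Subtract $1/(4N+4)$ from each coordinate of $z(\mu)$, and replace negative entries by zero. The result is nonzero, and its support is contained in that of $p_0$. Normalizing it gives an equivariant map to $X$.
\qed

\begin{lm} \label{lm:poly}
Let $n\geq2$ be even. From $f\in\Z[y_1,\dots,y_r]$ one can construct a $\zz$-complex $X$ of dimension at most $2n$ and height $n$, whose index is $n$ if $f$ has a rational zero and $n+1$ otherwise.
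\end{lm}
\pr Let $\Z_{(2)}$ be the ring of rationals with odd denominator, and let $d$ be the degree of $f$. Then $f$ has a rational zero if and only if the polynomial system
$$v^df(u_1/v,\dots,u_r/v)=0,\qquad vz=w^2+7$$
has a solution in $\Z_{(2)}$. Indeed, the second equation forces $v\neq0$. Conversely, write a rational zero with an integer common denominator $v$. As $-7$ is a $2$-adic square, there is an integer $w$ with $(w^2+7)/v\in\Z_{(2)}$.

Introduce new unknowns for products until all equations have degree at most two, and homogenize with an unknown $x_0$. We obtain quadratic forms
$$Q_\ell(x_0,\dots,x_m)=\sum_{i\leq j}q^\ell_{ij}x_ix_j,\qquad q^\ell_{ij}\in\Z,$$
which have a common integer zero with $x_0$ odd if and only if $f$ has a rational zero.

Take a wedge $W=S_0\vee\dots\vee S_m$ of $n$-spheres, and let $\iota_i\in\pi_n(W)$ be the class of $S_i$. For each $\ell$ attach a $2n$-cell along the sum of Whitehead products $\sum_{i\leq j}q^\ell_{ij}[\iota_i,\iota_j]$, and call the result $K$. Such a complex can be triangulated algorithmically, by simplicial mapping cones as in \cite{CKMVW}; we take $S_0$ to be a copy of $S$. Let $X$ consist of two copies of $K$, with their spheres $S_0$ glued by the antipodal map. Exchanging the copies is a free involution, and after subdivision $X$ is a $\zz$-complex.

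An equivariant map $X\ra S^n$ is the same as a map $K\ra S^n$ which is odd on $S_0$. By Borsuk's theorem, odd self-maps of $S^n$ have odd degree. Every odd degree occurs, as one sees by suspending power maps of the circle. A map $W\ra S^n$ with degrees $x_0,\dots,x_m$ sends the $\ell$th attaching class to $Q_\ell(x)[\iota,\iota]$, where $\iota$ generates $\pi_n(S^n)$. For even $n$ the element $[\iota,\iota]$ has Hopf invariant $\pm2$, and hence infinite order. It follows that $\ind X\leq n$ if and only if $f$ has a rational zero.

The inclusion of $S_0$ as the equator of $S^{n+1}$ extends to a map from $K$ to the upper hemisphere, so $\ind X\leq n+1$. Since $X$ contains $S_0$, we have $h(X)\geq n$. Finally, $X/\zz$ has a CW structure without cells of dimension $n+1$, so $h(X)=n$.
\qed

\vspace{5pt}

We turn to the converse reduction, where $n\geq2$ is arbitrary. Call a connected space {\it $\pi$-finite} if its homotopy groups are finite and almost all trivial. The next lemma is a standard kind of statement about profinite completions \cite{AM,Su}; we include the argument.

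\begin{lm} \label{lm:good}
Every map from $\bE(\Z)$ to a $\pi$-finite space factors, up to homotopy, through the reduction $\bE(\Z)\ra\bE(\Z/M)$ for some $M\geq1$.
\end{lm}
\pr Order the integers $M$ by divisibility. For $j\geq2$ and a finite abelian group $F$, we first show that
\begin{equation} \label{eq:em}
\varinjlim_M H^*(K(\Z/M,j);F)\cong H^*(K(\Z,j);F).
\end{equation}
By the five lemma we may take $F=\Z/p$ with $p$ prime. The map $K(\Z,j)\ra K(\Z/M,j)$ has homotopy fiber $K(M\Z,j)$, and passing from $M$ to $pM$ induces multiplication by $p$ on this fiber. By the theorem of Cartan and Serre, the mod $p$ cohomology ring of the fiber is generated by Steenrod operations on its fundamental class. Multiplication by $p$ therefore kills its reduced cohomology. So the direct limit of the Serre spectral sequences is concentrated on the base, which proves \eqref{eq:em}.

Now compare the Serre spectral sequences of $E(\Lambda)\ra K(\Lambda,n)$, and then those of $\bE(\Lambda)\ra B\zz$. All bases and fibers have finite type, so \eqref{eq:em} gives
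\begin{equation} \label{eq:good}
\varinjlim_M H^*(\bE(\Z/M);F)\cong H^*(\bE(\Z);F)
\end{equation}
for every finite $\zz$-module $F$.

Let $U$ be the given $\pi$-finite space, with Postnikov stages $U_j$. The map to $U_1$ factors as required, because reduction is an isomorphism on fundamental groups. Suppose that the map to $U_{j-1}$ factors through $\bE(\Z/M)$. The obstruction to lifting this factorization to $U_j$ lies in $H^{j+1}(\bE(\Z/M);\pi_jU)$ and vanishes on $\bE(\Z)$. By \eqref{eq:good}, it vanishes once $M$ is enlarged. Choose a lift. On $\bE(\Z)$ it differs from the given lift by a class in $H^j(\bE(\Z);\pi_jU)$. By \eqref{eq:good} again, after enlarging $M$ we can correct our lift by this class. The tower is finite, so the induction ends.
\qed

\vspace{5pt}

A {\it test} consists of the following data:
\begin{itemize}
\item an integer $M\geq1$;
\item a Kan complex $Y$ with a free involution, which has finitely many simplices in each dimension and is $m$-coskeletal for a specified $m$;
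\item an equivariant simplicial map $g:S\ra Y$;
\item a cocycle $u\in C^n_\varepsilon(Y;\Z/M)$ with $g^*u=\alpha\bmod M$.
\end{itemize}
An $m$-coskeletal simplicial set is determined by its simplices of dimension at most $m$, and the Kan condition only has to be checked up to dimension $m+1$. Hence the tests can be listed by an algorithm. We say that a $\zz$-complex $X$ {\it passes} the test if there are an equivariant simplicial map $\varphi:X\ra Y$ and an isotropic class $a\in A(X)$ whose reduction modulo $M$ is $[\varphi^*u]$.

\begin{lm} \label{lm:test}
We have $\ind X\leq n$ if and only if $X$ passes every test.
\end{lm}
\pr Suppose that $\psi:X\ra S$ is a continuous equivariant map. The class $a:=\psi^*[\alpha]$ is isotropic. For any test, $Y/\zz$ is a Kan complex, so $g\circ\psi$ is equivariantly homotopic to a simplicial map $\varphi$. Then $[\varphi^*u]$ is the reduction of $a$, and $X$ passes.

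For the converse we construct one test which can be passed only if $\ind X\leq n$. Put $N:=\dim X$. The pair $(\alpha,0)$ defines an equivariant map $S\ra E(\Z)$. Both spaces are simply connected of finite type, and $E(\Z)$ has the rational cohomology of $S^n$. The map is a rational equivalence, since $\alpha$ is twice a generator. So its homotopy fiber is connected and has finite homotopy groups. Together with an equivariant map $S\ra E\zz$, it gives a map $S/\zz\ra\bE(\Z)$ with the same homotopy fiber. Take the Moore-Postnikov factorization
$$S/\zz\ra\Pi\ra\bE(\Z)$$
in which the first map is $(N+1)$-connected and the second is a fibration whose fiber $\Phi$ has no homotopy above dimension $N$. The space $\Phi$ is $\pi$-finite.

A minimal model of $\Phi$ is coskeletal and finite in each dimension. Hence the space of self-equivalences of $\Phi$ has finite homotopy groups, which vanish above dimension $N$, and its classifying space is $\pi$-finite. This space classifies fibrations with fiber $\Phi$. By Lemma~\ref{lm:good}, we may therefore assume that
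\begin{equation} \label{eq:pull}
\Pi=\bE(\Z)\times_{\bE(\Z/M_0)}\Pi'
\end{equation}
for some $M_0\geq1$ and some minimal Kan fibration $\Pi'\ra\bE(\Z/M_0)$, and that $S/\zz\ra\Pi$ is a simplicial map over $\bE(\Z)$. The simplicial set $\Pi'$ is finite in each dimension.

Let $e\geq1$ annihilate the torsion of $H^{2n}(X/\zz;\Z)$, and set $M:=eM_0$. Let $Y$ be the pullback of $\Pi'$ along
$$E(\Z/M)\times E\zz\ra\bE(\Z/M_0).$$
It is a Kan complex with a free involution, finite in each dimension. The map $S/\zz\ra\Pi$ induces an equivariant map $g:S\ra Y$. Let $u$ be the pullback of the tautological cocycle $\xi$ on $E(\Z/M)$, so that $g^*u=\alpha\bmod M$. Replacing $Y$ by its $m$-coskeleton, with $m:=\max(N,n+1)$, gives a test. This replacement does not change the maps from $X$ or from $S$, so we ignore it below.

Suppose that $X$ passes this test, by means of $\varphi$ and $a$. The map $\varphi$ consists of an equivariant map $(\xi_0,\eta_0):X\ra E(\Z/M)$, an equivariant map $\kappa:X\ra E\zz$, and a lift to $\Pi'$ of the resulting map $X/\zz\ra\bE(\Z/M_0)$. The class $a$ reduces to $[\xi_0]$. After adding a coboundary, we can represent $a$ by a cocycle $\xi\in C^n_\varepsilon(X;\Z)$ which reduces to $\xi_0$ exactly.

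If $n$ is even, lift $\eta_0$ to $\eta_1\in C_+^{2n-1}(X;\Z)$. Then
$$\xi\cup\xi-\delta\eta_1=M\zeta$$
for a cocycle $\zeta\in C^{2n}_+(X;\Z)$. Since $a$ is isotropic, $[\zeta]$ is a torsion class, so $e\zeta=\delta\theta$ for some $\theta\in C^{2n-1}_+(X;\Z)$. The cochain $\eta:=\eta_1+M_0\theta$ satisfies $\delta\eta=\xi\cup\xi$ and agrees with $\eta_0$ modulo $M_0$.

For either parity of $n$, we have found an equivariant map $X\ra E(\Z)$ which agrees with $(\xi_0,\eta_0)$ modulo $M_0$. By \eqref{eq:pull}, this map, $\kappa$, and the given lift to $\Pi'$ combine into a map $X/\zz\ra\Pi$. As $\dim X=N$, it lifts up to homotopy to a map $X/\zz\ra S/\zz$. The composite of this lift with $S/\zz\ra B\zz$ is homotopic to the map induced by $\kappa$, which classifies the covering $X\ra X/\zz$. Hence the lift is covered by an equivariant map $X\ra S$.
\qed

\begin{lm} \label{lm:oracle}
Whether $X$ passes a given test can be decided with an oracle for $\hten$. No oracle is needed if every class in $A(X)$ is isotropic.
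\end{lm}
\pr Compute generators $a_1,\dots,a_k$ of $A(X)$ and their cup products. The class $\sum x_ia_i$ is isotropic precisely when $x\in\Z^k$ satisfies an explicit system of homogeneous quadratic equations. Its reduction modulo $M$ depends only on $x\bmod M$, and there are finitely many maps $\varphi$. So it suffices to decide, for a given $c\in\Z^k$, whether the system has an integer solution $x\equiv c\pmod M$. If every class is isotropic, the answer is always yes.

Let $R$ be the ring of rationals whose denominators are prime to $M$. The required solution exists if and only if there is a solution $x=c+My$ with $y\in R^k$. Indeed, such an $x$ can be multiplied by a common denominator of $y$ which is congruent to $1$ modulo $M$.

It remains to express membership in $R$ by the solvability of equations over $\Q$. This goes back to J.~Robinson \cite{Ro}, and can be done effectively as follows. For a prime $p$, find the rational quaternion algebra ramified exactly at $p$ and $\infty$. By the Hasse-Minkowski theorem, a positive rational $s$ is the norm of a pure quaternion if and only if $-s$ is not a square in $\Q_p$. Choose a positive integer $b$ such that $-bp$ is a square in $\Q_p$, and put $s:=b(1+t^2/p)$. Then:
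\begin{itemize}
\item if $v_p(t)\geq1$, then $-s$ has odd valuation;
\item if $v_p(t)<0$, or if $v_p(t)=0$ and $p$ is odd, then $-s$ is a square in $\Q_p$;
\item if $v_p(t)=0$ and $p=2$, then $-s$ is a square times $2+t^2\equiv3\pmod8$.
\end{itemize}
Thus the condition that $s$ be the norm of a pure quaternion defines $v_p(t)\geq1$ for odd $p$, and $v_2(t)\geq0$ for $p=2$. After rescaling $t$, we impose these conditions on the coordinates of $y$ for all $p$ dividing $M$. The sum of the squares of all the equations is then a single instance of $\hten$.
\qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:main}.}
Apply Lemma~\ref{lm:graph} to the complex of Lemma~\ref{lm:poly}. Spaces with equivariant maps in both directions have the same index and the same height. This proves the last assertion, and reduces (4) to (1). Clearly (1) reduces to (2), and (2) reduces to (3).

To reduce (3) to (4), we decide the inequalities $\ind X\leq n$ for $n=0,1,\dots,\dim X$. We have $\ind X\leq0$ if and only if $w_1=0$, and $\ind X\leq1$ if and only if $w_1$ is the reduction of an integral class. Both conditions are decidable. For $n\geq2$ we run two searches in parallel. The first looks for an equivariant simplicial map from an iterated barycentric subdivision of $X$ to $S$. By equivariant simplicial approximation, it stops exactly when $\ind X\leq n$. The second uses Lemma~\ref{lm:oracle} to look for a test which $X$ fails. By Lemma~\ref{lm:test}, it stops exactly when $\ind X>n$.
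\qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:susp}.}
If $X$ is a suspension, then all products of classes of positive degree vanish in $H^*(X;\Q)$. By the transfer, $H^{2n}(X/\zz;\Q)$ embeds in $H^{2n}(X;\Q)$. So every class in $A(X)$ is isotropic, for every $n\geq2$, and the algorithm just described never consults its oracle.
\qed

\vspace{5pt}

We close with two consequences. First, obstructions with finite coefficients do not determine the index. Let $n$ be even, and carry out the construction of Lemma~\ref{lm:poly} for the single form $x_1^2+7x_0^2$. The resulting complex $X$ has index $n+1$. However, this form has a zero with $x_0$ odd modulo every $M$: take $x_0=1$ and $x_1^2\equiv-7$ modulo the $2$-part of $M$, and $x_0\equiv x_1\equiv0$ modulo its odd part. The attaching class is then sent to a multiple of $M[\iota,\iota]$. Hence $X$ maps equivariantly to every connected space with involution which has finite $\pi_{2n-1}$ and receives an equivariant map from $S^n$.

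Second, the main theorem can be stated without topology. Let $F^{(k)}$ be the graph, possibly with loops, which joins two vertices of $F$ when some walk of length exactly $k$ connects them. By a theorem of Wrochna \cite{Wr}, an equivariant map $\thom(K_2,G)\ra\thom(K_2,K_4)\cong S^2$ exists if and only if, for some odd $k$, every graph $F$ with a homomorphism $F^{(k)}\ra G$ is $4$-colorable. Deciding whether a given graph $G$ has this property is therefore Turing equivalent to $\hten$.

\end{document}
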